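# Defect-free supersolid crystals of dipolar bosons in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**A supersolid crystal holds one particle per unit cell and is nevertheless phase coherent. Dipolar excitons in a lattice with long-range hopping were recently reported to form such crystals on about 100 sites, but the defect-free phases were not expected to survive in large systems. Here we prove that they exist on the infinite square lattice when the hopping is suitably shaped. We keep the full 1/r³ repulsion and construct a hopping that is summable and independent of system size. At fillings of exactly one half, one third and one quarter, the equilibrium phases then combine checkerboard, stripe or star order with off-diagonal long-range order, both in the ground state and at low positive temperature. At half filling an arbitrarily weak periodic on-site shift is also used.**

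**Introduction** Superflow in a solid requires zero-point vacancies or interstitials [1], and off-diagonal long-range order excludes a charge gap [2]. A supersolid can therefore be defect-free only in the sense that its vacancies and interstitials balance, leaving the commensurate filling. With nearest-neighbour tunneling, simulations of dipolar bosons find insulating crystals at fillings 1/2, 1/3 and 1/4, and supersolids upon doping [3]. Power-law tunneling has been studied numerically [4], as have superradiant solids coupled to a single cavity mode [5,6].

Morin et al. [7] added photon-mediated hopping to the dipolar Bose-Hubbard model. Their experiments on excitons show density order and coherence together, and their simulations find defect-free supersolids up to a few hundred particles. Their hopping decays as $r^{-1.6}$, which is not summable, and they do not expect these states to reach the thermodynamic limit. They suggest that a tailored hopping might do so.

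Here we prove that suggestion for all three crystals. We know of no earlier proof of these phases in infinite volume. The argument is analytic, and its only numerical inputs are a few rapidly convergent Bessel series (Methods).

**Lattice Hamiltonian** We consider hard-core bosons on $\mathbb Z^2$, with the nearest-neighbour repulsion as the unit of energy:

$$H=\sum_{x<y}\frac{n_xn_y}{|x-y|^3}-\sum_x\Big(\mu-\delta\sin\frac{2\pi x_1}{3}\Big)n_x-t\sum_{\langle x,y\rangle}(b_x^\dagger b_y+\text{h.c.})+\sum_{x<y}J_{xy}(b_x^\dagger b_y+\text{h.c.}).\tag{1}$$

For $\delta=0$ this is the Hermitian Hamiltonian of Ref. [7] with a general hopping profile. The crystals $\chi^j$ at filling $\nu$ are the translates and rotations of the following lattices of occupied sites:

- the checkerboard, $x_1+x_2\equiv0\pmod 2$, for $\nu=1/2$;
- the stripe, $x_1+x_2\equiv0\pmod 3$, for $\nu=1/3$;
- the star, generated by $(2,0)$ and $(1,2)$, for $\nu=1/4$.

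To define $J$, take a small $\eta>0$ and an integer $p\in[\eta^{-3/2},\eta^{-3/2}+12)$. We require $p\equiv3\pmod{12}$ for $\nu=1/2$, and $p\equiv1\pmod{12}$ otherwise.

Cell $u\in\mathbb Z^2$ is the square $pu+\{0,\dots,p-1\}^2$. Its corner $pu$ is its *hub*. Its *ordinary sites* are $pu+\{1,\dots,12\lfloor(p-1)/12\rfloor\}^2$. The *class* $a$ of a site is its position modulo 12, and "av" denotes a uniform average. Let $B_a(u)$ be the average of $b_x$ over the ordinary sites of class $a$ in cell $u$. For a square $Q$ of cells, put

$$\phi_a(u)=B_a(u)+2\eta\,b_{pu},\qquad \phi_a(Q)=\operatorname*{av}_{u\in Q}\phi_a(u).$$

Fix $\alpha=2+\sigma$ with $0<\sigma<1/2$, an integer $q\ge4/(1-2\sigma)$, and a large integer $R$. Define lengths $L_0=12$, $L_s=(R+s-1)^qL_{s-1}$, and weights $w_s\propto L_s^{-\sigma}$ with $\sum_{s\ge1}w_s=1$. The last term of Eq. (1) is

$$\kappa'p^2\sum_u\operatorname*{av}_aB_a(u)^\dagger B_a(u)\;-\;\kappa p^2\sum_{s\ge1}w_s\sum_{Q\text{ of side }L_s}\operatorname*{av}_a\phi_a(Q)^\dagger\phi_a(Q),\tag{2}$$

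with the terms $x=y$ deleted. Here $\kappa>0$, $\kappa'\ge0$, and $Q$ runs over all positions.

Between different cells the amplitude is at most a constant times $\sum_{L_s>|u-v|_\infty}w_sL_s^{-2}$, so $|J_{xy}|\le C|x-y|^{-\alpha}$. All amplitudes tend to zero as $\eta\to0$ and $R\to\infty$. The Hamiltonian is invariant under $p\mathbb Z^2$, whereas none of the crystals is.

Each ingredient has one role. The hubs seed the coherence, as the central site does in star and wheel graphs [8]. The class dependence selects a single crystal throughout the plane. The term $\kappa'$ balances vacancies against interstitials.

We work with states $\omega$ of the infinite lattice that are invariant under $\Gamma=12p\mathbb Z^2$. An *equilibrium state* minimizes the free energy per site $f$ at temperature $T\ge0$, either at given $\mu$ or at given mean filling $\bar n$. A *pure phase* is a $\Gamma$-ergodic equilibrium state. We use the following standard facts for summable interactions [9].

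- Equilibrium states exist, and they include the $\Gamma$-averaged limits of finite-volume Gibbs states and ground states.
- An equilibrium state at a filling in $(0,1)$ is an equilibrium state for some $\mu$, and almost all its ergodic components are pure phases at that $\mu$.
- In a pure phase, spatial averages of local operators have vanishing variance.

The condensate density is $\rho_0=\lim_{\Lambda\uparrow\mathbb Z^2}|\Lambda|^{-2}\sum_{x,y\in\Lambda}\omega(b_x^\dagger b_y)$.

**Theorem.** *Let $\nu\in\{1/2,1/3,1/4\}$, $2<\alpha<5/2$ and $\varepsilon>0$. There are parameters $\kappa,\kappa',\eta,R,\delta$ and a number $\rho_*>0$, with $\delta=0$ for $\nu\ne1/2$ and $0<\delta<\varepsilon$ for $\nu=1/2$, such that the following holds for all $0\le t,T\le\eta^3$. In every equilibrium state at filling exactly $\nu$, almost every pure phase $\omega$ has:*

1. *crystalline order: $\operatorname{av}_x\omega(|n_x-\chi^j_x|)\le\varepsilon$ for one crystal $\chi^j$;*
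2. *off-diagonal long-range order: $\rho_0\ge\rho_*$;*
3. *balanced defects: $|\bar n-\nu|\le\varepsilon\rho_0$.*

By (1), the Bragg amplitudes of the crystal are at least $\nu-\varepsilon$, at wave vectors absent from the Hamiltonian. Both orders hold in the same pure phase, which excludes phase separation into a solid and a superfluid. The total filling is exactly $\nu$, and by (3) the condensate is not the result of doping in the individual phases either.

**Dipolar quantum solids** Let $e(\omega)$ be the energy per site of the first two terms of Eq. (1), minus its value $e_0$ in the crystals. Call a $12\times12$ window *imperfect* if the configuration in it is not a piece of a crystal. Let $d(\omega)$ be the mean probability that a window is imperfect.

**Lemma 1.** *For each $\nu$ there are $\mu_0$ and $0<c_*\le0.05$ such that every periodic state satisfies $e\ge c_*d$ whenever $|\mu-\mu_0|\le c_*$. Here $0\le\delta\le c_*$ for $\nu=1/2$, and $\delta=0$ otherwise.*

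Let $\Delta_a^j$ be the energy needed to change the occupation of one site of class $a$ in crystal $j$. At $\mu=\mu_0$ and $\delta=0$ its values are as follows (Methods).

| Crystal | Vacancy | Interstitial |
|---|---|---|
| Checkerboard | 1.32 | 1.32 |
| Stripe | 0.53 | 1.17 |
| Star | 0.47 | 0.91 on two thirds of the empty sites, 1.35 on the rest |

We fix $\kappa=c_*/8$ and, for $\nu=1/2$, any $0<\delta<\min(c_*,\varepsilon)$. Define

$$D_a^j=\Delta_a^j+\kappa'-\kappa,\qquad X(\mu)=\operatorname*{av}_a\frac1{D_a^j}.$$

By symmetry $X$ does not depend on $j$. Its derivative is $X'=\operatorname{av}_a[\pm(D_a^j)^{-2}]$, with the plus sign on empty sites, and $X''>0$. We choose $\kappa'$ so that

$$X'(\mu_0)=0.\tag{3}$$

For the checkerboard, $\kappa'=0$ works because the values of the sine are symmetric about zero. For the stripe and the star, the table gives $X'(\mu_0)<0$ at $\kappa'=\kappa$. For large $\kappa'$ it is positive, because empty sites are in the majority. A solution $\kappa'>\kappa$ therefore exists.

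The vectors $(1/D_a^j)_a$ are distinct for distinct $j$, uniformly in $|\mu-\mu_0|\le c_*$. For the stripe and the star, the occupied sites are exactly those with the smallest $D_a^j$. For the two checkerboards, $D_a^1-D_a^2=\pm2[\mu-\mu_0-\delta\sin(2\pi a_1/3)]$, which cannot vanish for all $a$. This is the only purpose of $\delta$.

**Off-diagonal long-range order** We measure coherence on the scale $L_s$ by

$$M_s(\omega)=\operatorname*{av}_{Q\text{ of side }L_s}\;\operatorname*{av}_a\,\omega\big(\phi_a(Q)^\dagger\phi_a(Q)\big).$$

Since $L_s$ divides $L_{s+1}$, convexity gives $M_s\ge M_{s+1}$. The next lemma bounds the loss from one scale to the next. It follows the spirit of Dyson's hierarchical argument [10] and the block method of Lebowitz and Penrose [11].

**Lemma 2.** *For $R$ large, every $\Gamma$-invariant state and every $s\ge1$,*

$$f(\omega)-f_{\min}\ \ge\ \kappa w_{s+1}\Big[M_s-M_{s+1}-\frac{C_\eta}{(R+s-1)^2}\Big],\tag{4}$$

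*where $C_\eta$ is independent of $R$ and $s$, and uniform in $|\mu-\mu_0|\le c_*$ and $0\le t,T\le\eta^3$.*

In equilibrium the left side vanishes, and the losses sum to at most $C_\eta/(R-1)$. Given $\eta$, we fix $R$ so large that

$$M_1-\lim_{s\to\infty}M_s\le\eta^3,\qquad L_1^{-2}\le\eta^3.\tag{5}$$

Coherence present on the finite scale $L_1$ thus extends to infinite distance.

**Phase rigidity** Equation (4) also applies away from equilibrium. Suppose a state loses a fixed amount of coherence between $L_s$ and $L_{s+1}$, as under a twist of the phase. For large $s$ it pays a free energy of at least $L_s^{-\sigma-o(1)}$ per site. This is much larger than the cost $L_s^{-2}$ of a twist in a superfluid with finite stiffness.

**Supersolid order** From now on, $O(\cdot)$ and $o(\cdot)$ refer to $\eta\to0$, uniformly in the state and in $\mu$, $t$ and $T$. Define

$$\psi_a=\operatorname*{av}_u\omega(B_a(u)),\qquad z=2\eta\operatorname*{av}_u\omega(b_{pu}),\qquad r=\operatorname*{av}_{u,a}\omega\big(B_a(u)^\dagger B_a(u)\big),$$

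$$\mathcal E=e+\kappa'r-\kappa\operatorname*{av}_a|\psi_a+z|^2 .$$

The hard-core constraint gives $|z|\le\eta$.

Tunneling, entropy and the terms deleted from Eq. (2) each contribute $O(\eta^3)$ per site. Hence $f-e_0=e+\kappa'r-\kappa\sum_sw_sM_s+O(\eta^3)$. In any state $M_s\ge\operatorname{av}_a|\psi_a+z|^2$, and in a pure phase $M_s$ converges to this value. With Eq. (5) we obtain

$$f-e_0\le\mathcal E+O(\eta^3)\ \text{ in every state},\qquad f-e_0=\mathcal E+O(\eta^3)\ \text{ in every pure phase}.\tag{6}$$

**Lemma 3.** *If $\mathcal E\le0$, there are weights $\lambda_j>0$ with sum one, and amplitudes $\psi_a^j$ with $\lambda_j|\psi_a^j|^2=O(\eta^2)$, such that*

$$\psi_a=\hat\psi_a+o(\eta),\qquad\text{where }\hat\psi_a=\sum_j\lambda_j\psi_a^j,$$

$$e+\kappa'r\ge\sum_j\lambda_j\operatorname*{av}_a(\Delta_a^j+\kappa')|\psi_a^j|^2-o(\eta^2),$$

$$\operatorname*{av}_x\omega(|n_x-\chi_x^j|)\le1-\lambda_j+o(1).$$

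*Proof of the theorem.* Let $\Phi=\kappa+\kappa^2X$. We first build a trial product state from one crystal $\chi^j$. Put each hub in $(|0\rangle+|1\rangle)/\sqrt2$, so that $z=\eta$. Rotate each ordinary site slightly, so that $\langle b_x\rangle=\psi_a=\kappa\eta/D_a^j$. Its occupation then differs from the crystal with probability $\psi_a^2+O(\eta^4)$. The hubs cost $O(p^{-2})=O(\eta^3)$ per site, and $r=\operatorname{av}_a\psi_a^2+O(p^{-2})$.

This state has $\mathcal E=-\eta^2\Phi+O(\eta^3)$. By Eq. (6), every pure phase therefore satisfies

$$\mathcal E\le-\eta^2\Phi+O(\eta^3)<0.\tag{7}$$

Next we apply Lemma 3 and the identity

$$|\hat\psi_a+z|^2=\sum_j\lambda_j\big(|\psi_a^j+z|^2-|\psi_a^j-\hat\psi_a|^2\big).$$

Completing the square gives

$$\mathcal E\ge-|z|^2\Phi+\sum_j\lambda_j\operatorname*{av}_a\Big[D_a^j\Big|\psi_a^j-\frac{\kappa z}{D_a^j}\Big|^2+\kappa|\psi_a^j-\hat\psi_a|^2\Big]-o(\eta^2).\tag{8}$$

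Comparing Eqs. (7) and (8) shows that $|z|=\eta(1+o(1))$ and that both sums of squares are $o(\eta^2)$. By the triangle inequality,

$$\sum_{j,k}\lambda_j\lambda_k\operatorname*{av}_a\big|1/D_a^j-1/D_a^k\big|^2=o(1).$$

These vectors are distinct, so one weight $\lambda_j$ equals $1-o(1)$. This proves (1).

It also follows that $\psi_a=\kappa z/D_a^j+o(\eta)$. All but a fraction $O(1/p)=o(\eta)$ of the sites are ordinary, so

$$\rho_0=\big|\operatorname*{av}_x\omega(b_x)\big|^2=\kappa^2X^2\eta^2\,(1+o(1)).\tag{9}$$

This proves (2). The condensate resides on the ordinary sites, since the density of hubs is only $O(\eta^3)$. So far the conclusions hold for every pure phase with $|\mu-\mu_0|\le c_*$.

It remains to fix the filling. Equations (6)–(8) give $f_{\min}(\mu)=e_0(\mu)-\eta^2\Phi(\mu)+o(\eta^2)$, where $e_0'=-\nu$. The function $f_{\min}$ is concave, and $-\bar n$ is one of its supergradients in every equilibrium state. Bounding supergradients by difference quotients yields

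$$\bar n=\nu+\eta^2\big[\kappa^2X'(\mu)+o(1)\big],\tag{10}$$

uniformly for $|\mu-\mu_0|\le c_*/2$.

By Eq. (3), we can choose $0<\varepsilon_1<c_*/2$ such that $|X'|\le\varepsilon X^2/2$ for $|\mu-\mu_0|\le\varepsilon_1$. Since $X''>0$, for small $\eta$ Eq. (10) gives $\bar n<\nu$ at $\mu_0-\varepsilon_1$ and $\bar n>\nu$ at $\mu_0+\varepsilon_1$. The filling is monotone in $\mu$. Every equilibrium state at filling $\nu$ therefore has $|\mu-\mu_0|<\varepsilon_1$. Its pure phases satisfy (1) and (2), and Eqs. (9) and (10) give (3). ∎

**Conclusions** Tailored hopping takes the three defect-free supersolids of Ref. [7] from finite clusters to the infinite lattice, and they persist at low positive temperature. The phases are compressible by Eq. (10), in agreement with Refs. [1,2].

For $\delta=0$, the same proof gives (1)–(3) for every checkerboard pure phase at any fixed $\mu\ne\mu_0$ close enough to $\mu_0$. The on-site shift is needed only to reach a filling of exactly one half.

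The result has limits. The hopping (2) is designed, has a long period, and is not that of the GaAs device. We have not estimated how small $\eta$ must be, and dissipation is omitted. Whether a fully translation-invariant summable hopping can produce the same phases remains open.

## METHODS

**Dipolar lattice sums** Put $y_i=1+\cos k_i\in[0,2]$ and $F(y_1,y_2)=\sum_{x\ne0}|x|^{-3}e^{ik\cdot x}$. Subscripts on $F$ denote derivatives. We combine $|x|^{-3}=\frac2{\sqrt\pi}\int_0^\infty\xi^{1/2}e^{-\xi|x|^2}d\xi$ with Jacobi's product

$$\sum_ne^{-\xi n^2+ink}=\prod_{j\ge1}(1-e^{-2j\xi})\big[(1-e^{-(2j-1)\xi})^2+2e^{-(2j-1)\xi}y\big].$$

This shows that $F$ is a power series in $y_1,y_2$, convergent on $[0,2]^2$, whose non-constant coefficients are all positive. Every derivative of $F$ is thus positive and increasing in both variables.

Poisson summation along one axis gives, with Chebyshev polynomials $T_m$,

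$$F=U_0(y_2)+2\sum_{m\ge1}U_m(y_2)T_m(y_1-1),\qquad U_m=\frac2m\sum_{l\in\mathbb Z}|k_2+2\pi l|\,K_1(m|k_2+2\pi l|).$$

Here $U_0(\tfrac12)=-8\zeta(3)/9$ and $U_0(0)=-3\zeta(3)/2$. Standard values of the Bessel functions $K_0$ and $K_1$ give the following table, in which primes denote $d/dy$.

| $m$ | $U_m(\frac12)$ | $U_m'(\frac12)$ | $U_m(0)$ | $U_m'(0)$ |
|---|---|---|---|---|
| 1 | 0.6042 | 0.4050 | 0.42746 | 0.3093 |
| 2 | 0.02152 | 0.04277 | 0.006202 | 0.02114 |
| 3 | 1.382×10⁻³ | 4.422×10⁻³ | 1.433×10⁻⁴ | 1.16×10⁻³ |
| 4 | 1.088×10⁻⁴ | 4.75×10⁻⁴ | 3.99×10⁻⁶ | 5.9×10⁻⁵ |
| 5 | 9.5×10⁻⁶ | 5.2×10⁻⁵ | 1.2×10⁻⁷ | 2.9×10⁻⁶ |

The omitted terms decay as $e^{-mk_2}$ times a power of $m$, with $k_2=2\pi/3$ or $\pi$, and lie within the errors quoted next. To within $2\times10^{-3}$,

$$(F,F_1,F_{12},F_{112})(\tfrac12,\tfrac12)=(-1.692,\ 1.123,\ 0.642,\ 0.245),\qquad F_{11}(0,\tfrac12)=0.120 .$$

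Put $g(y)=F(y,0)$ and $\gamma=g(2)-g(1)-g'(1)$. To within $2\times10^{-4}$,

$$g(0)=-2.6459,\quad g(1)=-1.8155,\quad g(2)=-0.9355,\quad\gamma=0.0260,$$

$$g''(0)=0.0433,\quad g''(1)=0.0495,\quad g'''(2)=0.0086,\quad F_{12}(0,0)=0.4686 .$$

**Stability of the solids** We prove Lemma 1 by a Fourier lower bound of Luttinger–Tisza type [12], supplemented by local inequalities for integers. First take $\delta=0$. Averaging over translations, we may assume that the distribution of occupations is translation invariant.

Let $S$ be the spectral measure of $n_x-\nu$. Split $F=P+G$, where $P=\sum_xP_xe^{ik\cdot x}$ is a trigonometric polynomial. The classical energy per site is

$$\tfrac12\sum_xP_x\langle n_0n_x\rangle+\tfrac12\int G\,dS+\tfrac12G(2,2)(2\nu\bar n-\nu^2)-\mu\bar n.\tag{11}$$

In each case $\mu_0$ is the value of $\mu$ that cancels the terms linear in $\bar n$. We write $\mathcal N_l$ for the density of occupied pairs at distance $l$ along an axis, and $n_\square$ for the particle number of a $2\times2$ plaquette.

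*Checkerboard.* Take $P=F(0,0)$. Then $G\ge F_1(0,0)(y_1+y_2)$, and $e=\frac12\int G\,dS$. Since $\int2y_i\,dS=\langle(n_0+n_{e_i}-1)^2\rangle$, the energy controls the density of bonds that do not hold exactly one particle. A window without such bonds is a checkerboard.

*Stripe.* Let $P=\beta_0+\beta_1(y_1+y_2)+\beta_2y_1y_2$ match $F,F_1,F_2,F_{12}$ at $(\frac12,\frac12)$. Then $\beta_2=F_{12}>0$ and $\beta_1=F_1-F_{12}/2>0$. We have

$$\sum_xP_x\langle n_0n_x\rangle=\beta_0\bar n+\beta_1(2\bar n+\mathcal N_1)+\tfrac14\beta_2\langle n_\square^2\rangle .$$

Writing $\langle n_\square^2\rangle=\langle(n_\square-1)(n_\square-2)\rangle+12\bar n-2$, we find

$$e=\tfrac12\beta_1\mathcal N_1+\tfrac18\beta_2\langle(n_\square-1)(n_\square-2)\rangle+\tfrac12\int G\,dS.\tag{12}$$

All three terms vanish on the stripes, and the first two are non-negative. Taylor's formula gives

$$G=\int_{1/2}^{y_2}(y_2-\xi)F_{22}(y_1,\xi)\,d\xi+\int_{1/2}^{y_1}(y_1-\xi)\big[F_{11}(\xi,\tfrac12)+(y_2-\tfrac12)F_{112}(\xi,\tfrac12)\big]d\xi .$$

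By monotonicity, $F_{11},F_{22}\ge g''(0)>0.04$ everywhere. By the symmetry $y_1\leftrightarrow y_2$, two cases suffice.

- If $y_2\ge\frac12$, the bracket also exceeds $0.04$.
- If $y_2\le y_1\le\frac12$, the bracket is at least $F_{11}(0,\frac12)-\frac12F_{112}(\frac12,\frac12)>-0.01$, while $|y_1-\frac12|\le|y_2-\frac12|$.

In both cases $G\ge0.007[(y_1-\frac12)^2+(y_2-\frac12)^2]$.

Now $(2y-1)^2=|1+e^{ik}+e^{2ik}|^2$. Thus $e$ controls the density of horizontal and vertical triples that do not hold exactly one particle. A window without such triples repeats a $3\times3$ permutation matrix. The six such matrices are the six stripes.

*Star.* Put $g_0(y)=g(1)+g'(1)(y-1)+\gamma(y-1)^3$ and $P=g_0(y_1)+g_0(y_2)-g_0(0)$. Then

$$P=g(2)+\sum_i\big[(g'(1)+\tfrac34\gamma)\cos k_i+\tfrac14\gamma\cos3k_i\big],$$

$$e=\tfrac12\big(g'(1)+\tfrac34\gamma\big)\mathcal N_1+\tfrac18\gamma\,\mathcal N_3+\tfrac12\int G\,dS.\tag{13}$$

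The function $h=g-g_0$ has a double zero at 1 and a zero at 2. Hence $G$ vanishes at the Bragg vectors of the star, where $(y_1,y_2)$ is $(0,1)$, $(0,2)$ or a transpose. The star also has $\mathcal N_1=\mathcal N_3=0$.

Let $\tau(y)=(1-y)^2(2-y)$. The interpolation remainder formula gives

$$h=\tau\,[\gamma-g'''(\xi)/6]\ge0.024\,\tau .$$

Moreover $h'\ge-g''(1)-3\gamma>-0.13$. Positivity of the coefficients of $F$ gives, for $y_1\le y_2$,

$$G\ge h(y_1)+h(y_2)-h(0)+F_{12}(0,0)y_1y_2\ge0.024\,\tau(y_2)+y_1(0.46\,y_2-0.13).$$

For $y_2\ge\frac13$ the last term is at least $0.02\,y_1$. For $y_2\le\frac13$ it exceeds $-0.01$, while the first term exceeds $0.017$. Therefore $G\ge c\,[y_1y_2+\tau(y_1)\tau(y_2)]$ for some $c>0$.

We have $2y=|1+e^{ik}|^2$ and $8\tau=|1-e^{ik}+e^{2ik}-e^{3ik}|^2$. So $e$ controls the density of violations of two rules:

- every plaquette has $n_\square=1$;
- $\sum(-1)^{x_1+x_2}n_x=0$ on every $4\times4$ square.

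Suppose a window obeys both rules. The particle numbers of two horizontal dominoes forming a plaquette add to one. If the domino number is constant along each row, the rows are alternately empty and of the form $1010\dots$. Otherwise some row contains $100$ or $001$. The same three columns then show one of these two patterns in every row, so the middle column is empty. This forces the alternating structure on the columns instead. The second rule staggers successive occupied rows or columns, which gives a star.

In all three cases an imperfect window contains a violated rule. Hence $e\ge3c_*d$ at $\mu_0$, for some $0<c_*\le0.05$. The averages of $n_x-\nu$ and, for the checkerboard, of $n_x\sin(2\pi x_1/3)$ vanish on perfect windows. Changing $\mu$ and $\delta$ thus lowers $e$ by at most $(|\mu-\mu_0|+\delta)d$. This proves Lemma 1.

Finally, we insert a single defect into these expressions for $e$.

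- Checkerboard: both defect energies equal $-g(0)/2$.
- Stripe: the vacancy energy is $(-\frac12F-\frac12F_1+\frac38F_{12})(\frac12,\frac12)$. The vacancy and interstitial energies add to $-F(\frac12,\frac12)$.
- Star: the vacancy energy is $-g(2)/2$. Interstitials cost $-g(1)/2$ between occupied rows and $g(2)/2-g(1)$ within them.

These are the values quoted in the main text.

**Coherence across scales** We prove Lemma 2 by building a competitor to $\omega$. A few cells are measured in order to fix the order parameter of a block, an idea used in de Finetti arguments [13]. Constants may depend on $\eta$ but not on $R$ or $s$. We treat $\phi$ as a vector with scalar product $\operatorname{av}_a$.

Let $L=L_s$. Choose a square $Q$ of side $L$ with $\omega(\phi(Q)^\dagger\!\cdot\phi(Q))\ge M_s$, and let $\varrho$ be the restriction of $\omega$ to $Q$. Select a uniformly random set $Z$ of $L$ among its $L^2$ cells. Measure every site in these cells with the positive operators

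$$\tfrac14(1+\bar\zeta b+\zeta b^\dagger),\qquad\zeta\in\{\pm1,\pm i\}.$$

These operators sum to one, and their $\zeta$-weighted sum is $b$. Replacing each $b_x$ by its outcome in $\operatorname{av}_{u\in Z}\phi(u)$ defines a bounded random vector $Y$. Let $\varrho'$ be the conditional state of the unmeasured cells, with the measured cells reset to the vacuum.

Let $A$ be the average of $\omega(\phi(u)^\dagger\!\cdot\phi(v))$ over distinct $u,v\in Q$. Then $A\ge M_s-C/L^2$, and

$$\mathbb E|Y|^2\le A+C/L,\qquad\mathbb E\,\bar Y\!\cdot\varrho'(\phi(Q))=(1-1/L)A .$$

The inequality $|v|^2\ge2\operatorname{Re}\bar Y\!\cdot v-|Y|^2$ now gives

$$\mathbb E\,|\varrho'(\phi(Q))|^2\ge M_s-C/L.\tag{14}$$

Tile the plane with independent copies of $\varrho'$, and average over $\Gamma$ to obtain a state $\omega'$. The tiling preserves classes because $L$ is a multiple of 12. We compare $\mathbb Ef(\omega')$ with $f(\omega)$ term by term.

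- *Entropy.* By subadditivity, the entropy per site of $\varrho$ is at least that of $\omega$. Discarding a measured site loses at most $\log2$, and conditioning on its outcome loses at most $\log4$ on average. The total loss is at most $C/L$ per site.
- *All energies except the scales $s'\ge s$ of Eq. (2).* Each is a sum of one- and two-site terms. A term inside $Q$ meets $Z$ with probability at most $2/L$, and is otherwise unchanged on average. Terms joining different tiles contribute at most $C(\log L+\sum_{s'<s}w_{s'}L_{s'})/L$ per site. The logarithm comes from the dipolar tail.
- *Scales $s'\ge s$.* By Cauchy–Schwarz, $M_{s'}(\omega')\ge|\varrho'(\phi(Q))|^2$, to which Eq. (14) applies.

For large $R$, $\sum_{s'<s}w_{s'}L_{s'}\le2w_{s-1}L_{s-1}$, where we set $w_0=0$. Therefore

$$f_{\min}\le\mathbb Ef(\omega')\le f(\omega)-\kappa\sum_{s'\ge s}w_{s'}(M_s-M_{s'})+C\,\frac{\log L_s+w_{s-1}L_{s-1}}{L_s}.$$

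Every term of the sum is non-negative, and we keep only $s'=s+1$.

Put $N_s=(R+s-1)^q$. Then $N_{s+1}\le2^qN_s$, and $w_{s+1}\ge L_{s+1}^{-\sigma}$ for large $R$. It follows that

$$\frac{w_{s-1}L_{s-1}}{w_{s+1}L_s}\le CN_s^{2\sigma-1},\qquad\frac{\log L_s}{w_{s+1}L_s}\le CN_s^{\sigma}L_s^{-1/2}\le CN_s^{\sigma-1/2}.$$

By the choice of $q$, both are at most $C(R+s-1)^{-2}$. This proves Eq. (4).

**Dilute defects** We now prove Lemma 3. Constants are again independent of $\eta$. Let $I_x$ indicate that the window with corner $x$ is imperfect. For any real function $\varphi$ of finitely many occupations other than $n_x$,

$$|\omega(\varphi b_x)|^2\le\omega(I_x)\,\omega(\varphi^2).\tag{15}$$

Indeed, $\omega(\varphi b_x)$ is a sum over pairs of configurations that differ only at $x$. Each density-matrix element is bounded by the geometric mean of the two probabilities. At least one member of each pair is imperfect, so Cauchy–Schwarz gives Eq. (15).

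Taking $\varphi=1$ gives $\operatorname{av}_a|\psi_a|^2\le2d$. By Lemma 1, $\mathcal E\ge c_*d-2\kappa(2d+\eta^2)$. Since $\kappa=c_*/8$, the hypothesis $\mathcal E\le0$ implies $d\le\eta^2$.

*Local crystal labels.* Let $\ell=\lfloor\sqrt p\rfloor$, and let $W_x$ be the square of radius $\ell$ about $x$. Let $\Pi_x^j$ project on the configurations that agree with $\chi^j$ on $W_x\setminus\{x\}$. These projections are mutually orthogonal.

Write $[\cdot]$ for the average over ordinary sites, and $[\cdot]_a$ for the average over those of class $a$. Adjacent perfect windows belong to the same crystal. For $x,y$ in one cell, $\Pi_x^j=\Pi_y^j$ therefore holds unless an imperfect window meets $W_x$, $W_y$, or an L-shaped path from $x$ to $y$. For uniformly chosen $x,y$, this path visits any given site with probability $O(1/p)$. Union bounds give

$$\Big[\omega\Big(1-\sum_j\Pi_x^j\Big)\Big]\le C\ell^2d=O(\eta^{1/2}),\qquad\operatorname*{av}_{x,y}\omega(|\Pi_x^j-\Pi_y^j|)\le C(\ell^2+p)d=O(\eta^{1/2}).\tag{16}$$

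Define

$$\pi_j=[\omega(\Pi_x^j)],\qquad\lambda_j=\frac{\pi_j+\eta^{1/4}}{\sum_k(\pi_k+\eta^{1/4})},\qquad\psi_a^j=\frac{[\omega(\Pi_x^jb_x)]_a}{\lambda_j}.$$

Then $\lambda_j\ge\eta^{1/4}/2$. By Eq. (16), both $\pi_j$ and $[\omega(\Pi_x^j)]_a$ are at most $(1+o(1))\lambda_j$. Equations (15) and (16) give

$$\lambda_j|\psi_a^j|^2=O(\eta^2),\qquad\psi_a=\hat\psi_a+O(\eta^{5/4}).$$

If $n_x\ne\chi_x^j$, then either $\Pi_x^j=0$ or $I_x=1$. Since $\pi_j=\lambda_j+o(1)$, this gives the last claim of Lemma 3.

*Classical energy.* Call $x$ an *isolated defect* of type $j$ if $\Pi_x^j=1$ and $n_x\ne\chi_x^j$. Let $\theta_x^j$ be the probability of this event. Two isolated defects cannot lie in each other's squares: the overlap would force them to have the same type, contradicting the definition.

Repair all isolated defects at once. The resulting distribution is periodic, so it has $e\ge0$ by Lemma 1. The dipolar tail beyond distance $\ell$ sums to $O(1/\ell)$, so each repair lowers the energy by $\Delta_a^j+O(1/\ell)$. Hence

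$$e\ge(1-o(1))\sum_j\operatorname*{av}_a\Delta_a^j\,[\theta_x^j]_a .$$

The pairing used for Eq. (15) also gives $|\omega(\Pi_x^jb_x)|^2\le\omega(\Pi_x^j)\,\theta_x^j$. Averaging, we find $\lambda_j|\psi_a^j|^2\le(1+o(1))[\theta_x^j]_a$. Therefore

$$e\ge\sum_j\lambda_j\operatorname*{av}_a\Delta_a^j|\psi_a^j|^2-o(\eta^2).\tag{17}$$

*Hopping within a cell.* Let $\tilde A_a^j$ be the average of $\omega(\Pi_y^jB_a(u))$ over cells $u$ and over ordinary sites $y$ of $u$. We use

$$\sum_jB_a^\dagger\Pi_y^jB_a\le B_a^\dagger B_a,\qquad|\omega(\Pi B)|^2\le\omega(\Pi)\,\omega(B^\dagger\Pi B).$$

Averaging these inequalities gives $r\ge(1-o(1))\sum_j\operatorname{av}_a|\tilde A_a^j|^2/\lambda_j$.

Now apply Eq. (15) with $\varphi=\Pi_y^j-\Pi_x^j$. This is allowed except for the fraction $O(\ell^2/p^2)=O(\eta^{3/2})$ of pairs with $x\in W_y$. With Eq. (16) it yields $\tilde A_a^j=\lambda_j\psi_a^j+O(\eta^{5/4})$. Since $|\psi_a^j|=O(\eta\lambda_j^{-1/2})=O(\eta^{7/8})$, we obtain

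$$r\ge\sum_j\lambda_j\operatorname*{av}_a|\psi_a^j|^2-o(\eta^2).$$

Together with Eq. (17), this completes the proof of Lemma 3.
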